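\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ga}{\pi_1^{\mathrm{alg}}}
\newcommand{\gtempL}{\pi_1^{\LL\text{-}\mathrm{temp}}}
\newcommand{\CovtempL}{\Cov^{\LL\text{-}\mathrm{temp}}}

\begin{document}

\title[Cospecialization of tempered groups by Abhyankar's lemma]
{Cospecialization of the $(p')$-tempered fundamental group of curves:\\
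a proof by Abhyankar's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Lepage constructed functorial cospecialization homomorphisms between the
$(p')$-tempered fundamental groups of the fibers of a semistable family of
curves. We give a short proof of his theorem which does not use log
fundamental groups. Abhyankar's lemma, applied on the universal deformation,
provides semistable models for all the $(p')$-covers at once, and the
homomorphism is obtained by collapsing edges of their graphs. The points of
the base are no longer required to be discretely valued.
\end{abstract}
\maketitle

\section*{Introduction}

A curve over a nonarchimedean field has two natural kinds of covers: the
finite \'etale ones, and the topological covers of its Berkovich space, such
as Tate's uniformization. Y.~Andr\'e's \emph{tempered fundamental group}
\cite{andre} takes both into account. For a set $\LL$ of primes it has a
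variant $\gtempL$, in which the finite Galois covers that one allows are those
whose group is an $\LL$-group. In this paper $\LL$ never contains the residual
characteristic $p\geq 0$.

This group varies in smooth families. Over an algebraically closed field, it
is $\widehat\ZZ^{\LL}\times\ZZ$ for a Tate curve and
$\widehat\ZZ^{\LL}\times\widehat\ZZ^{\LL}$ for an elliptic curve with good
reduction. The natural map thus goes from the more degenerate curve to the
less degenerate one. S.~Mochizuki described the group of a single curve by a
graph of profinite groups \cite{semigraphs}, and E.~Lepage \cite{lepage1}
showed that in a semistable family there are such maps, which are canonical
and functorial.

\subsection*{}
The setting is the following; the definitions are recalled in
\S\ref{sec:main}. Let $K$ be a complete discretely valued field of residual
characteristic $p\notin\LL$, and let $S\to\Spec O_K$ be a morphism of finite
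type of fs log schemes. Let $X\to S$ be a proper semistable log curve, with
connected geometric fibers so that their fundamental groups make sense. Write
$S_{\tr}$ and $U=X_{\tr}$ for the loci where the log structures are trivial.
Put $S_0=S_{\tr}^{\an}\cap\mathfrak S_\eta$, where $\mathfrak S_\eta$ is the
generic fiber of the formal completion of $S$ along its closed fiber. A
geometric point $\bar\eta$ of $S_0$ has a log reduction $\bar s$, which is a
log geometric point of $S$.

\begin{thm}[th.~\ref{main}]\label{intro}
Let $\bar\eta_1,\bar\eta_2$ be geometric points of $S_0$. Every specialization
$\bar s_2\to\bar s_1$ of their log reductions which admits a compatible
specialization $\bar\eta_2\to\bar\eta_1$ determines, functorially, a
continuous outer homomorphism
\[\gtempL(U_{\bar\eta_1})\to\gtempL(U_{\bar\eta_2}).\]
It is an isomorphism if
$\overline M_{S,\bar s_1}\to\overline M_{S,\bar s_2}$ is one. On pro-$\LL$
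completions it is inverse to Grothendieck's specialization isomorphism.
\end{thm}

For points lying over discretely valued Berkovich points, this is the main
theorem of \cite{lepage1} (th.~0.1 and th.~3.6 there). Lepage asks in the
introduction of \cite{thesis}, for polystable fibrations, whether this
restriction can be removed. For curves our proof does not need it.

The only earlier proof we know is that of \cite{lepage1}, whose method is also
used in \cite{lepage2,thesis}. It transports a finite cover from $\bar\eta_1$
to the log fiber at $\bar s_1$, from there to a Kummer \'etale neighborhood,
then to $\bar s_2$, and finally to $\bar\eta_2$. This requires log purity,
descent of Kummer \'etale covers, the theory of saturated morphisms, theorems
of Kisin and Orgogozo, and a theorem on change of log point
\cite[th.~0.2]{lepage1}. (The last one holds in any dimension; we neither use
nor reprove it.) The maps between the graphs of the covers are then built in
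the strictly semistable case, descended along \'etale covers, and assembled by
means of stacks.

We keep Lepage's idea of comparing the graphs of all the finite covers, but we
construct the covers directly over the whole local base, and no cover is ever
lifted from a singular fiber. Locally the family is pulled back from the
moduli space of pointed stable curves. There the total space is regular and
the boundary has normal crossings, so Abhyankar's lemma gives the equations of
every cover. The map of graphs is obtained in one step, by taking connected
components of a normalization. Independence of the choices, and with it
functoriality, comes from the uniqueness of normalization. Log structures are
only needed to translate the statement.

Apart from generalities on schemes and on covers of analytic spaces, we use
four classical results, stated below as (A)--(D): Abhyankar's lemma, the
homotopy sequence of a \emph{smooth} family, the local structure of
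$\overline{\mathcal M}_{g,n}$, and Berkovich's retraction onto the skeleton.
Several of the ideas are also borrowed. The models that we construct are
admissible covers in the sense of Harris and Mumford \cite{hm}. Their
existence is known in substance from that theory (see \cite[\S3]{hurwitz}),
although we prove it from scratch. Abhyankar's lemma is applied on the
universal deformation in mixed characteristic in \cite[\S2]{pdj}, for example.
That smoothing a node collapses an edge is well known, and our proof extends
the argument given in \cite[prop.~2.10]{lepage1} for the case where no node is
smoothed. The description of tempered groups by finite groups acting on graphs
is that of \cite[\S\S2--3]{lepage2}.

\subsection*{}
Section~1 constructs the semistable models of the covers. Section~2 compares
the graphs of two fibers of a semistable curve. Section~3 deduces
theorem~\ref{intro}.

\section{Specialization of finite covers}

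Schemes are not assumed to be noetherian. Throughout, $T=\Spec A$ is a
strictly local scheme with closed point $s$, of residual characteristic
$p\notin\LL$. The letter $N$ runs through the positive integers not divisible
by $p$. A \emph{system of roots} of $a\in A$ is a compatible family
$(a^{1/N})_N$ in $A$. Every unit has one, by Hensel's lemma.

\subsection{Semistable curves}\label{sec:curves}
A \emph{semistable curve} $Y\to T$ is a proper flat morphism of finite
presentation whose geometric fibers are reduced curves with at most nodes as
singularities. Every node $e$ of $Y_s$ has \emph{coordinates}
\cite[Tag 0CBY]{stacks}: a pointed \'etale neighborhood $W$ of $e$ and an
\'etale $T$-morphism
\[W\to\Spec A[u,v]/(uv-a),\qquad a(s)=0,\]
sending the base point to the origin. We call $a$ a \emph{parameter} of $e$.

The singular subscheme of $Y/T$ is given in $W$ by $u=v=0$. It is finite over
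the strictly local scheme $T$, so it is a disjoint union of copies of
$\Spec A/(a)$, one for each $e$, and each copy lifts uniquely to $W$ through
the base point. In particular $a$ is well defined up to a unit. If $t$ is a
geometric point of $T$, the nodes of $Y_t$ therefore correspond bijectively to
the nodes $e$ of $Y_s$ such that $a(t)=0$. We denote them by $e_t$.
Coordinates at $e$ also serve as coordinates at $e_t$.

\begin{lem}\label{normal}
Assume that $A$ is a normal domain. The normalization of $Y$ is an isomorphism
over the smooth locus, and over $W$ if $a\neq0$. If $a=0$, it is given over
$W$ by $\{u=0\}\amalg\{v=0\}$.
\end{lem}
\begin{proof}
Smooth $A$-schemes are normal, and normalization commutes with \'etale base
change. If $a\neq0$, comparison of the coefficients of the powers of $u$ shows
that $A[u,v]/(uv-a)=A[u^{\pm1}]\cap A[v^{\pm1}]$, which is normal. The
normalization of $A[u,v]/(uv)$ is $A[u]\times A[v]$.
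\end{proof}

\begin{lem}\label{plus}
Let $A\to\Omega$ be a homomorphism to an algebraically closed field, and let
$A^+$ be the integral closure in $\Omega$ of the image of $A$. Then $A^+$ is a
normal strictly local domain with algebraically closed fraction field, and
$A\to A^+$ is local.
\end{lem}
\begin{proof}
The ring $A^+$ is a filtered union of domains finite over $A$, and these are
strictly local because $A$ is. The other assertions are clear.
\end{proof}

\begin{dfn}
A finite $T$-morphism $f:Y'\to Y$ of semistable curves is \emph{nodal} if it
maps the smooth locus into the smooth locus, and maps each node $e'$ of $Y'_s$
to a node $e$ in such a way that
\[f^*u=x^m,\qquad f^*v=y^m\]
for some $m\geq1$ and some coordinates $xy=b$ at $e'$ and $uv=b^m$ at $e$.
\end{dfn}

Isomorphisms are nodal. By the description of the nodes of the fibers given
above, a nodal morphism remains nodal after any base change, local or not, to
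a strictly local scheme.

\subsection{Three classical results}
Let $O$ be a strict local ring of a smooth $\ZZ$-scheme, of residual
characteristic $p$. We say that elements $f_1,\dots,f_d$ of its maximal ideal
are \emph{independent} if their differentials are part of a basis of
$\Omega^1_{O/\ZZ}$. They are then part of a regular system of parameters. The
generic points of the divisors $f_i=0$ have characteristic zero, so
ramification along them is always tame.

\begin{enumerate}[(A)]
\item \emph{Abhyankar's lemma} \cite[XIII.5.2, 5.3]{sga1}. If $f_1,\dots,f_d$
are independent, the rings $O[f_1^{1/N},\dots,f_d^{1/N}]$ are regular and
strictly local, and they define a cofinal system of connected finite \'etale
covers of $\Spec O[1/f_1\cdots f_d]$.

\item \emph{The homotopy sequence} \cite[XIII.4.3, 4.4]{sga1}. Let $B$ be a
connected and simply connected scheme on which the primes of $\LL$ are
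invertible. Let $U$ be the complement of a divisor \'etale over $B$ in a
smooth proper $B$-curve with connected geometric fibers. If $U\to B$ has a
section, then $\ga(U_b)^{\LL}\to\ga(U)^{\LL}$ is an isomorphism for every
geometric point $b$ of $B$. (Our $B$ will be a limit of finite \'etale covers
of a regular affine scheme, so one may also pass to the limit in the exact
sequences over these covers.)

\item \emph{The universal deformation} \cite[\S1]{dm},
\cite[th.~2.7]{knudsen}. The Deligne--Mumford stack
$\overline{\mathcal M}_{g,n}$ is smooth over $\ZZ$. Over each of its strict
local rings, the parameters of the nodes of the universal curve are
independent.
\end{enumerate}

\subsection{Towers of covers}
A \emph{pointed semistable curve} $(X,D)$ over $T$ is a semistable curve $X$
with connected geometric fibers, together with a closed subscheme $D$ which is
\'etale over $T$ and lies in the smooth locus. We write $T^\circ$ for the open
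subset of $T$ over which $X$ is smooth, and $U$ for the restriction of
$X\setminus D$ to $T^\circ$.

\begin{dfn}
A \emph{tower} over $(X,D)$ consists of a pro-$\LL$ group $\Pi$ and a
projective system $(Y_H)$ of semistable curves over $T$, indexed by the open
normal subgroups $H$ of $\Pi$, with compatible actions of the groups $\Pi/H$,
such that:
\begin{itemize}
\item $Y_\Pi=X$, and the transition morphisms are nodal;
\item $V_H:=Y_H\times_XU$ is a $\Pi/H$-torsor over $U$;
\item for every geometric point $t$ of $T^\circ$, the system $(V_{H,t})_H$ is
a universal pro-$\LL$ cover of $U_t$.
\end{itemize}
\end{dfn}

The pullback of a tower by any morphism of strictly local schemes is a tower.

\begin{prop}\label{tower}
Let $(X,D)$ be a pointed semistable curve over $T$.
\begin{enumerate}[(i)]
\item If the parameter of every node of $X_s$ has a system of roots, there is
a tower over $(X,D)$.
\item If $A$ is a normal domain with algebraically closed fraction field and
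$T^\circ\neq\emptyset$, any two towers are isomorphic over $X$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The divisor $D$ is a disjoint union of sections. Choose three smooth
rational points outside $D$ on each component of $X_s$, and lift them to
sections. With all these sections $X$ is a stable pointed curve. By (C),
$(X,D)$ is therefore the pullback of a pointed semistable curve
$(\mathcal X,\mathcal D)$ over a strict local ring $R$ of a smooth
$\ZZ$-scheme, by a local homomorphism $R\to A$, and the nodes $e$ of
$\mathcal X$ have independent parameters $\tau_e$. We do not include the
auxiliary sections in $\mathcal D$, so $\mathcal X\setminus\mathcal D$ has a
section.

Put $R_\infty=\varinjlim_N R[(\tau_e^{1/N})_e]$. By hypothesis $R\to A$
extends to $R_\infty$, so we may assume that $A=R_\infty$. By (A), this is a
normal strictly local domain, and $T^\circ=\{\prod_e\tau_e\neq0\}$ is simply
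connected. Let $(V_H)$ be a universal pro-$\LL$ cover of $U$, with group
$\Pi$. By (B), it induces a universal pro-$\LL$ cover on every geometric
fiber. Let $Y_H$ be the normalization of $X$ in $V_H$. Then $Y_\Pi=X$ by
lemma~\ref{normal}. It remains to show that the $Y_H$ are semistable and that
the transition morphisms are nodal.

Let $q$ be a closed point of the closed fiber, and let $O$ be the strict local
ring of $\mathcal X$ at $q$. It is a strict local ring of a smooth
$\ZZ$-scheme, and the following elements are independent:
\[
\begin{array}{ll}
\text{all the }\tau_e & \text{if $q$ is a smooth point outside $\mathcal D$},\\
z\text{ and all the }\tau_e & \text{if $q\in\mathcal D$, with local equation $z=0$},\\
u,\ v\text{ and the }\tau_e\text{ for }e\neq q\quad &
\text{if $q$ is a node, with coordinates $uv=\tau_q$}.
\end{array}
\]
Let $h$ be their product. The strict local ring of $X$ at $q$ is
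$O_\infty=O\otimes_RA$, and the preimage of $U$ in its spectrum is
$\Spec O_\infty[1/h]$. By (A), adjoining to $O[1/h]$ systems of roots of the
listed elements gives a connected and simply connected scheme. The roots of
all the $\tau_e$ are already in $O_\infty$, and at a node we may take
$v^{1/N}=\tau_q^{1/N}/u^{1/N}$. So this scheme is obtained from
$\Spec O_\infty[1/h]$ by adjoining, respectively, nothing, the roots of $z$,
or the roots of $u$. Hence a connected finite \'etale cover of
$\Spec O_\infty[1/h]$ is, respectively,
\[\text{trivial},\qquad\text{given by }x^m=z,\qquad\text{given by }x^m=u,\]
with $m$ not divisible by $p$.

The resulting decomposition of $V_H$ into such covers is defined over
$W\times_XU$ for some \'etale neighborhood $W$ of $q$ in $X$. Shrinking $W$,
we may assume that $z$, or $(u,v)$, defines an \'etale morphism from $W$ to
$\Spec A[z]$, or to $\Spec A[u,v]/(uv-\tau_q)$. Then $Y_H\times_XW$ is a
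disjoint union of copies of $W$ in the first case, and in the other two cases
it is a disjoint union of pullbacks to $W$ of morphisms
\begin{align*}
\Spec A[x]&\to\Spec A[z], & z&=x^m,\\
\Spec A[x,y]/(xy-\tau_q^{1/m})&\to\Spec A[u,v]/(uv-\tau_q), & (u,v)&=(x^m,y^m).
\end{align*}
Indeed, these pullbacks are finite over $W$, they are normal by the proof of
lemma~\ref{normal}, and they contain the given covers as dense open subsets.

Since $X$ is proper over $T$, the neighborhoods $W$ cover $X$. Thus $Y_H$ is
finite over $X$ and is a semistable curve over $T$, whose singular locus is,
as a set, the preimage of that of $X$. Finally, over a node, a morphism from
the cover $x'^{\,m'}=u$ to the cover $x^m=u$ is given by
$x=\zeta x'^{\,m'/m}$ with $\zeta\in\mu_m(A)$, and then
$y=\zeta^{-1}y'^{\,m'/m}$. Using $(\zeta^{-1}x,\zeta y)$ as coordinates, we
see that the transition morphisms are nodal.

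(ii) The generic fiber of $Y_H$ is smooth, because $Y_H\to X$ sends nodes to
nodes. By lemma~\ref{normal}, $Y_H$ is normal. Being finite over $X$, it is
the normalization of $X$ in the generic fiber of $V_H$. Now two universal
pro-$\LL$ covers of the generic fiber of $U$ are isomorphic, compatibly with
an isomorphism of their groups, and such an isomorphism extends to the
normalizations.
\end{proof}

\section{Cospecialization of graphs}

\subsection{Graphs}
The graph $\GG(C)$ of a semistable curve $C$ over a separably closed field has
a vertex for each irreducible component and an edge for each node. The two
ends of the edge are the two branches at the node; loops are allowed. The
graph does not change under extension of the field. We regard it as a
topological space, each edge being a unit interval.

A \emph{map of graphs} is a continuous map which sends vertices to vertices,
and which either identifies a given edge with an edge, by an isometry of
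intervals, or collapses it to a vertex. It is determined by its effect on the
vertices and on the branches of the edges that it does not collapse. A nodal
morphism induces a map of graphs on each geometric fiber.

\subsection{Collapsing the smoothed nodes}

\begin{prop}\label{collapse}
Let $Y\to T$ be a semistable curve and let $t$ be a geometric point of $T$.
There is a unique map of graphs $c_{s,t}:\GG(Y_s)\to\GG(Y_t)$ with the
following properties.
\begin{enumerate}[(a)]
\item For every section $\sigma$ of the smooth locus of $Y\to T$, the
component containing $\sigma(s)$ is sent to the component containing
$\sigma(t)$.
\item Let $uv=a$ be coordinates at a node $e$ of $Y_s$. If $a(t)\neq0$, then
$e$ is collapsed. If $a(t)=0$, then $e$ is sent to $e_t$, and the branches
$u=0$ and $v=0$ are sent to the branches with the same equations.
\end{enumerate}
If the parameters of all the nodes vanish at $t$, then $c_{s,t}$ is an
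isomorphism.
\end{prop}
\begin{proof}
Every component of $Y_s$ has a smooth rational point, which lifts to a
section. This gives uniqueness.

Sections and coordinates can be pulled back. To prove the rest we may
therefore assume, by lemma~\ref{plus}, that $A$ is a normal domain with
algebraically closed fraction field and that $t$ is the generic point. Let
$\widetilde Y$ be the normalization of $Y$. By lemma~\ref{normal},
$\widetilde Y$ is finite over $Y$, the fiber $\widetilde Y_t$ is the
normalization of $Y_t$, and $\widetilde Y_s$ is obtained from $Y_s$ by
separating the branches at those nodes for which $a=0$. We have bijections
\[\pi_0(\widetilde Y_s)\xrightarrow{\ \sim\ }\pi_0(\widetilde Y)
\xleftarrow{\ \sim\ }\pi_0(\widetilde Y_t)=\{\text{vertices of }\GG(Y_t)\}.\]
The first holds because $\widetilde Y$ is proper over a strictly local scheme
\cite[XII.5.1(i)]{sga4}. The second holds because $\widetilde Y$ is normal and
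has finitely many irreducible components, all dominating $T$.

An irreducible component of $Y_s$ lifts to $\widetilde Y_s$, and so determines
a vertex of $\GG(Y_t)$. This defines $c_{s,t}$ on vertices. Property (a) holds
because $\sigma$ lifts to $\widetilde Y$ and $T$ is connected. If $a\neq0$,
the two branches at $e$ still meet in $\widetilde Y_s$, so the two ends of $e$
have the same image and we can collapse $e$. If $a=0$, each of the branches
$u=0$ and $v=0$ gives a section of $\widetilde Y\to T$, lying over $e$ at $s$
and over $e_t$ at $t$. So the rule (b) is compatible with the map on vertices,
and $c_{s,t}$ exists.

If all the parameters are zero, $\widetilde Y_s$ is the normalization of
$Y_s$. Then $c_{s,t}$ is bijective on vertices, and it is bijective on edges
by \S\ref{sec:curves}.
\end{proof}

\begin{cor}\label{compat}
\begin{enumerate}[(i)]
\item The maps $c_{s,t}$ commute with nodal morphisms.
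\item Let $T'\to T$ be a morphism of strictly local schemes, let $s'$ be the
closed point of $T'$, and let $t$ be a geometric point of $T'$. Then
$c_{s,t}=c_{s',t}\circ c_{s,s'}$, where $c_{s',t}$ is formed over $T'$. If
$T'\to T$ is local, $c_{s,s'}$ is the identification
$\GG(Y_s)=\GG(Y_{s'})$.
\end{enumerate}
\end{cor}
\begin{proof}
On vertices this follows from (a), since nodal morphisms and base changes take
sections of the smooth locus to sections of the smooth locus. On edges it
follows from (b). In (i), the parameters $b$ and $b^m$ vanish at the same
points, and the branches $x=0$, $y=0$ map to $u=0$, $v=0$ in every fiber. In
(ii), either $a(s')\neq0$, so that $a$ is invertible on $T'$ and both sides
collapse $e$, or the coordinates at $e$ pull back to coordinates at $e_{s'}$.
\end{proof}

\section{Cospecialization of tempered covers}

\subsection{Tempered covers}\label{sec:temp}
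Let $\Omega$ be a complete algebraically closed nonarchimedean field, with
nontrivial valuation and residual characteristic not in $\LL$. Its ring of
integers $O_\Omega$ is strictly local. Let $C$ be a smooth connected curve
over $\Omega$. An \'etale cover of $C^{\an}$ in the sense of \cite{dejong} is
\emph{$\LL$-tempered} if it becomes a topological cover over some finite
\'etale Galois cover whose group is an $\LL$-group. These Galois covers are
algebraic \cite[\S6.3]{berketale}. We write $\CovtempL(C)$ for the category of
$\LL$-tempered covers.

A geometric point $x$ of $C^{\an}$ gives a fiber functor $F_x$, and
$\gtempL(C,x)$ is the group $\Aut F_x$, with the stabilizers of the elements
of the fibers as a basis of open subgroups. All the $F_x$ are isomorphic
\cite[th.~2.9]{dejong}. Hence a functor
$\Phi:\CovtempL(C_2)\to\CovtempL(C_1)$ such that $F_{x_1}\Phi\simeq F_{x_2}$
for some $x_1,x_2$ induces a continuous outer homomorphism
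$\gtempL(C_1)\to\gtempL(C_2)$. This homomorphism depends only on the
isomorphism class of $\Phi$, is compatible with composition, and is an
isomorphism if $\Phi$ is an equivalence.

\subsection{Tempered covers and graphs}
The last result that we quote is the following; see \cite[\S4.3]{berk} and
\cite[\S\S3--4]{bpr}.
\begin{enumerate}
\item[(D)] \emph{The skeleton.} Let $Y$ be a semistable curve over $O_\Omega$
with smooth generic fiber $Y_\eta$ and closed fiber $Y_s$, and let
$V\subset Y_\eta$ be a dense open subset. There is a canonical embedding
$\GG(Y_s)\to V^{\an}$, and it is a homotopy equivalence. It sends a vertex to
the unique point reducing to the generic point of that component. The points
reducing to a node with coordinates $uv=a$ form the annulus $|a|<|u|<1$, and
the point $\lambda\in(0,1)$ of the edge is sent to the Gauss point of radius
$|a|^\lambda$.
\end{enumerate}
These embeddings commute with nodal morphisms, since such morphisms commute
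with reduction and $x\mapsto x^m$ sends the Gauss point of radius
$|b|^\lambda$ to that of radius $|b^m|^\lambda$.

Let $(X,D)$ be a pointed semistable curve over $O_\Omega$ with smooth generic
fiber, and let $(Y_H)$ be a tower over it. Put $\GG_H=\GG(Y_{H,s})$ and
\[\Cov(\GG_\bullet)=\varinjlim_H\
\{\Pi/H\text{-equivariant topological covers of }\GG_H\},\]
where the transition functors are the pullbacks. A compatible system of
vertices $w=(w_H)$ defines a fiber functor $F_w$ on this category. Such
systems exist, since the sets of vertices are finite and nonempty.

\begin{prop}\label{graphcovers}
Pulling back to $V_{H,\eta}^{\an}$ for small $H$ and restricting to $\GG_H$
gives an equivalence $\CovtempL(U_\eta)\simeq\Cov(\GG_\bullet)$. It identifies
each $F_w$ with the fiber functor of a geometric point of $U_\eta^{\an}$.
\end{prop}
\begin{proof}
Every $\LL$-tempered cover becomes topological over some $V_{H,\eta}^{\an}$.
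For fixed $H$, Galois descent identifies the covers with this property with
the $\Pi/H$-equivariant topological covers of $V_{H,\eta}^{\an}$. By (D),
restriction to $\GG_H$ is an equivalence on topological covers, hence also on
equivariant ones. These equivalences commute with the transition functors,
which proves the first assertion.

Let $x$ be a geometric point of $U_\eta^{\an}$ located at $w_\Pi$. Its lifts
to $V_{H,\eta}^{\an}$ located at $w_H$ form a finite nonempty set. So there is
a compatible system of such lifts, and it identifies $F_x$ with $F_w$.
\end{proof}

\subsection{Cospecialization over a strictly local base}
Let $(X,D)$ be a pointed semistable curve over $T$, with a tower $(Y_H)$. For
$i=1,2$, let $\Omega_i$ be a field as in \S\ref{sec:temp} and let
\[\xi_i:\Spec O_{\Omega_i}\to T\]
be a morphism. Its generic and closed points define geometric points $\eta_i$
and $s_i$ of $T$. Assume that $\eta_1$ and $\eta_2$ lie in $T^\circ$ and that
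$s_1$ lies over $s$. By corollary~\ref{compat}(i), the maps
\[c_H:\GG(Y_{H,s_1})=\GG(Y_{H,s})\xrightarrow{\ c_{s,s_2}\ }\GG(Y_{H,s_2})\]
are equivariant and commute with the transition maps. Pulling back along them
is a functor $c^*$ which satisfies $F_w\,c^*=F_{c(w)}$. By
proposition~\ref{graphcovers}, applied to the pullbacks of the tower by
$\xi_1$ and $\xi_2$, we obtain a functor and a continuous outer homomorphism
\[\Phi:\CovtempL(U_{\eta_2})\to\CovtempL(U_{\eta_1}),\qquad
\phi:\gtempL(U_{\eta_1})\to\gtempL(U_{\eta_2}).\]

\begin{prop}\label{local}
\begin{enumerate}[(i)]
\item If the parameters of all the nodes of $X_s$ vanish at $s_2$, then $\phi$
is an isomorphism.
\item If the image of $\eta_1$ in $T$ is in the closure of the image of
$\eta_2$, then $\phi$ does not depend on the tower.
\item Let $E$ be a finite $\Pi/H$-set and let $V_E=(V_H\times E)/\Pi$ be the
associated cover of $U$. Then $\Phi(V_{E,\eta_2})\simeq V_{E,\eta_1}$,
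naturally in $E$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Since $Y_H\to X$ is nodal, the parameters of the nodes of $Y_{H,s}$ also
vanish at $s_2$. By proposition~\ref{collapse}, every $c_H$ is an isomorphism.

(ii) Let $A^+$ be the ring attached to $A\to\Omega_2$ by lemma~\ref{plus}. It
is contained in $O_{\Omega_2}$. By hypothesis $A\to\Omega_1$ factors through
the image of $A$ in $\Omega_2$. As $\Omega_1$ is algebraically closed, it
extends to the integral extension $A^+$. By integrality, this extension takes
its values in $O_{\Omega_1}$ and is local. Thus both $\xi_i$ factor through
the local morphism $\Spec A^+\to T$. By corollary~\ref{compat}(ii), the maps
$c_H$ can be computed over $A^+$, and by proposition~\ref{tower}(ii) any two
towers become isomorphic there.

(iii) The cover $V_{E,\eta_i}$ corresponds to the equivariant cover
$\GG(Y_{H,s_i})\times E$, and $c_H^*$ sends the one for $i=2$ to the one for
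$i=1$.
\end{proof}

\subsection{Cospecialization over a log scheme}\label{sec:main}
We return to the morphisms $X\to S\to\Spec O_K$ of the introduction, and first
recall the terms of the theorem. Let $\alpha:M_S\to O_S$ be the log structure
of $S$, and let $\overline M_S=M_S/O_S^*$.

By definition, a \emph{semistable log curve} is, \'etale locally on $X$ and
$S$, strict and \'etale over one of three models: the affine line with the log
structure of $S$; the affine line with its coordinate $z$ added to the log
structure; or the curve $uv=\alpha(\mu)$, for a section $\mu$ of $M_S$, with
$u$ and $v$ added subject to $uv=\mu$. The loci $z=0$ glue to a divisor $D$,
and $(X,D)$ is a pointed semistable curve (cf.\ \cite[\S1]{fkato}). Over
$S_{\tr}$, the curve is smooth and $X_{\tr}=X\setminus D$, so our two uses of
the letter $U$ agree there.

The \emph{log strict localization} $S(\bar s)$ at a log geometric point
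$\bar s$ of the closed fiber is the limit of the Kummer \'etale neighborhoods
of $\bar s$. Choose a chart of the strict local ring $O_{S,\bar s}$ modeled on
$P=\overline M_{S,\bar s}$. Then the underlying scheme of $S(\bar s)$ is the
strictly local scheme
\[\Spec\bigl(O_{S,\bar s}\otimes_{\ZZ[P]}\ZZ[P_\infty]\bigr),\qquad
P_\infty=\textstyle\bigcup_N\frac1NP\]
(see \cite[\S4]{illusie}). The parameter of a node is a unit times the image
of an element of $P$, so it has a system of roots on $S(\bar s)$. By
proposition~\ref{tower}(i), \emph{the pullback of $(X,D)$ to $S(\bar s)$ has a
tower}.

A geometric point $\bar\eta$ of $S_0$ with values in $\Omega$ defines a
morphism of log schemes $\Spec O_\Omega\to S$, where the log structure of the
source is given by $O_\Omega\setminus\{0\}$. Its closed point is the
\emph{log reduction} $\bar s$. The morphism has a unique lift
\[\xi:\Spec O_\Omega\to S(\bar s)\]
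extending the base point $\bar s\to S(\bar s)$. Indeed, a lift is a compatible
choice of roots of the images of the elements of $P$, and $N$-th roots lift
uniquely from $M_{\bar s}=(O_\Omega\setminus\{0\})/(1+\mathfrak m_\Omega)$.
Since $S(\bar s)\to S$ is pro-\'etale over $S_{\tr}$, the restriction of $\xi$
to $\bar\eta$ extends uniquely to an $S$-morphism
$\rho:S(\bar\eta)\to S(\bar s)$, where $S(\bar\eta)$ is the usual strict
localization.

A \emph{specialization} $\bar s_2\to\bar s_1$ is an $S$-morphism
$\gamma:S(\bar s_2)\to S(\bar s_1)$. It amounts to a lift of $\bar s_2$ to
$S(\bar s_1)$, so it makes no difference whether it is taken in $S$ or in the
closed fiber of $S$. A specialization
$\delta:S(\bar\eta_2)\to S(\bar\eta_1)$ is \emph{compatible} with $\gamma$ if
$\gamma\rho_2=\rho_1\delta$.

\begin{thm}\label{main}
Let $\bar\eta_1,\bar\eta_2$ be geometric points of $S_0$, and let
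$\gamma:\bar s_2\to\bar s_1$ be a specialization of their log reductions which
admits a compatible $\delta$. One can attach to $\gamma$ a continuous outer
homomorphism
\[\phi_\gamma:\gtempL(U_{\bar\eta_1})\to\gtempL(U_{\bar\eta_2}),\]
independent of $\delta$, in such a way that:
\begin{enumerate}[(i)]
\item $\phi_{\mathrm{id}}=\mathrm{id}$ and
$\phi_{\gamma\gamma'}=\phi_{\gamma'}\phi_\gamma$;
\item $\phi_\gamma$ is an isomorphism if
$\overline M_{S,\bar s_1}\to\overline M_{S,\bar s_2}$ is an isomorphism;
\item on pro-$\LL$ completions, $\phi_\gamma$ is the inverse of the
specialization isomorphism
$\ga(U_{\bar\eta_2})^{\LL}\to\ga(U_{\bar\eta_1})^{\LL}$ defined by $\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $T=S(\bar s_1)$, choose a tower over it, and let $\phi_\gamma$ be the
homomorphism $\phi$ attached to the morphisms $\xi_1$ and $\gamma\xi_2$. This
does not involve $\delta$. The equality $\gamma\rho_2=\rho_1\delta$ shows that
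$\bar\eta_2\to T$ factors through the local scheme $S(\bar\eta_1)$, whose
closed point maps to the image of $\bar\eta_1$. By
proposition~\ref{local}(ii), $\phi_\gamma$ does not depend on the tower.

(i) For the identity of $\bar\eta_1$, every $c_H$ is the identity. Let
$\bar\eta_3$ be a third point, and let $\gamma':\bar s_3\to\bar s_2$ be
compatible with some $\delta'$; then $\gamma\gamma'$ is compatible with
$\delta\delta'$. Compute $\phi_\gamma$ and $\phi_{\gamma\gamma'}$ with one
tower over $S(\bar s_1)$, and $\phi_{\gamma'}$ with its pullback by $\gamma$.
Over each $O_{\Omega_i}$ these computations use the same tower, and the
equality follows from corollary~\ref{compat}(ii) applied to $\gamma$.

(ii) A node of the closed fiber has a parameter $\alpha(\mu)$, with
$\mu\in M_{S,\bar s_1}$ not invertible. By hypothesis the image of $\mu$ in
$M_{S,\bar s_2}$ is not invertible either, so $\alpha(\mu)$ vanishes at
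$\bar s_2$. We conclude by proposition~\ref{local}(i).

(iii) Pulling back by $\rho_1$, we see that $V_{E,\bar\eta_1}$ and
$V_{E,\bar\eta_2}$ are two fibers of one cover of $U\times_SS(\bar\eta_1)$. By
definition, Grothendieck's specialization functor sends the first to the
second. By proposition~\ref{local}(iii), $\Phi$ sends the second to the first.
By the definition of a tower, $E\mapsto V_{E,\bar\eta_i}$ is an equivalence
from finite $\Pi$-sets to the covers classified by
$\ga(U_{\bar\eta_i})^{\LL}$, so the two functors are inverse to each other on
these covers.
\end{proof}

By (i), $\bar\eta\mapsto\gtempL(U_{\bar\eta})$ is a contravariant functor to
topological groups with outer morphisms. By (ii), it factors through the
category obtained by inverting the specializations that induce an isomorphism
on $\overline M_S$. Restricting to the points that lie over discretely valued
Berkovich points, we obtain a functor on $\mathrm{Pt}_0^{\an}(S)^{\mathrm{op}}$
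as asserted in \cite[th.~3.6]{lepage1}.

\begin{rem}
In the construction of towers, the hypothesis $p\notin\LL$ enters through (B),
which makes every $\LL$-cover of a smooth fiber extend to the family. The
hypothesis cannot be dropped from the theorem: the remark at the end of
\cite{lepage1} gives a counterexample with Mumford curves.
\end{rem}

\end{document}
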